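\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\ri}{{\rm i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Non-uniqueness of discrete conformal maps onto a sector]
{\bf Non-Uniqueness of Discrete Conformal Maps onto a Sector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The discrete power function $Z^\gamma$, $0<\gamma<2$, is an embedded solution of the
cross-ratio equation which maps the lattice quadrant onto a sector. Among orthogonal circle
patterns it is known to be characterized by this property. We prove that for every $\gamma$
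the characterization fails among discrete conformal maps: there are families of arbitrarily
large dimension of embedded solutions with the same image and the same boundary rays.
Their Cauchy data are explicit. The proof uses a discrete spectral problem and a
non-autonomous constraint, which gives the behaviour of the solution at infinity in closed form.
\end{abstract}

\maketitle

\section{Introduction}

A {\it discrete conformal map}, in the sense of Bobenko and Pinkall \cite{BP}, is a complex
solution of the cross-ratio equation
\begin{equation}\label{cr}
\frac{(f_{n,m}-f_{n+1,m})\,(f_{n+1,m+1}-f_{n,m+1})}
{(f_{n+1,m}-f_{n+1,m+1})\,(f_{n,m+1}-f_{n,m})}=-1 .
\end{equation}
This is the Schwarzian member of the lattice KdV family \cite{NC}. The four points in
eq.~(\ref{cr}) are the vertices of a quadrilateral, which we call a {\it face}. The map is
{\it embedded} if different faces have disjoint interiors. The orthogonal circle patterns of
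Schramm \cite{S} form the special case in which the faces are right-angled kites.

Embedded solutions are hard to find. The values on the two axes determine $f$ on the quadrant
$\ZZ_+^2=\{n,m\ge0\}$, but this Cauchy problem is unstable, and the obvious data
$f_{n,0}=n^\gamma$, $f_{0,m}=(\ri m)^\gamma$ in general produce overlapping faces \cite{AB}.
The discrete power function $Z^\gamma$, $0<\gamma<2$, was instead defined through a
similarity constraint \cite{B,AB}. It satisfies
\begin{equation}\label{rays}
f_{0,0}=0,\qquad f_{n,0}\in\RR_+,\qquad f_{0,m}\in e^{\ri\pi\gamma/2}\,\RR_+ .
\end{equation}
Agafonov and Bobenko proved that it is immersed \cite{AB}, Agafonov that it is embedded
\cite{Ag1}, and Bobenko and Its obtained its asymptotics \cite{BI}.

The function $z^\gamma$ is, up to scale, the only conformal map of the quadrant onto the
sector of angle $\pi\gamma/2$ which fixes $0$ and $\infty$. The uniqueness problem for
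$Z^\gamma$ asks whether embeddedness and the conditions (\ref{rays}) determine the discrete
map in the same way. For circle patterns this is Conjecture~1 of \cite{Ag2}. It was proved,
for patterns covering the sector, by B\"ucking \cite{Bu}. Her argument compares the radii of
two patterns and does not apply to general solutions of eq.~(\ref{cr}), the class in which
$Z^\gamma$ was introduced. To our knowledge the problem has remained open in that class.

\vspace{.3truecm}

Here we answer it in the negative for all $\gamma\in(0,2)$. The simplest example is the
following. Put $p\doteq\sqrt2-1$. Starting from the origin, make steps
$1,p^2,1,p^2,\dots$ along the first axis and steps $p^2\ep,\ep,p^2\ep,\ep,\dots$ along the
second. If $\im\ep>0$ and $|\ep|$ is smaller than an absolute constant, the resulting faces
are convex and tile the whole sector $0\le\arg z\le\arg\ep$. Theorem~\ref{main} also allows
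any finite number of steps to be perturbed, so the set of solutions is infinite dimensional.

In Section \ref{S2} we rewrite the Cauchy problem in terms of the shapes of the faces. In
Section \ref{S3} we use the associated spectral problem to compute the behaviour of each row
at infinity. Section \ref{S4} turns this into estimates which are uniform on the lattice, and
Section \ref{S5} contains the main theorem and its proof. Some remarks are collected in
Section \ref{S6}.

\section{The cross-ratio equation}\label{S2}

\subsection{Cauchy data and shapes of the faces}

Fix an integer $k\ge0$ and let $\HH$ be the open upper half plane. Denote the edges by
$e_{n,m}\doteq f_{n,m}-f_{n-1,m}$ and $v_{n,m}\doteq f_{n,m}-f_{n,m-1}$. We consider the data
\begin{equation}\label{data}
f_{0,0}=0,\qquad e_{n,0}=\alpha_n>0,\qquad v_{0,m}=\ep\,\beta_m,\quad \beta_m>0,
\qquad \ep\in\HH .
\end{equation}
The sequences $(\alpha_n)_{n\ge1}$ and $(\beta_m)_{m\ge1}$ may differ from
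\begin{equation}\label{per}
\alpha^0\doteq(1,p^2,1,p^2,\dots),\qquad \beta^0\doteq(p^2,1,p^2,1,\dots)
\end{equation}
only in their first $k$ terms.

For $n,m\ge1$, the {\it shape} of the face with opposite vertices $f_{n-1,m-1}$ and $f_{n,m}$
is $z_{n,m}\doteq v_{n-1,m}/e_{n,m-1}$. With $M(z)\doteq(z-1)/(z+1)$, eq.~(\ref{cr}) on this
face reads
\begin{equation}\label{face}
v_{n,m}=M(z_{n,m})\,e_{n,m-1},\qquad
e_{n,m}=-M(z_{n,m})\,v_{n-1,m}=-z_{n,m}\,v_{n,m}.
\end{equation}
If $z=z_{n,m}\in\HH$, the boundary of the face turns by the angles $\arg M(z)$, $\arg z$,
$\pi-\arg M(z)$, $\pi-\arg z$, all in $(0,\pi)$. The face is then strictly convex and
positively oriented. From eq.~(\ref{face}) we get
$$
z_{n+1,m+1}=z_{n,m}\frac{M(z_{n,m+1})}{M(z_{n+1,m})},\quad
z_{n+1,1}=\frac{\alpha_n M(z_{n,1})}{\alpha_{n+1}},\quad
z_{1,m+1}=-\frac{\beta_{m+1}}{\beta_m M(z_{1,m})} .
$$
Define $y_{n,m}\doteq z_{n,m}$ for $n+m$ even, $y_{n,m}\doteq-1/z_{n,m}$ for $n+m$ odd, and
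$N(y)\doteq(1+y)/(1-y)$. Since $M(y)=-1/N(y)$ and $M(-1/y)=N(y)$, the first relation becomes
a form of Hirota's equation (see \cite{FV}),
\begin{equation}\label{yeq}
y_{n+1,m+1}\,N(y_{n+1,m})=y_{n,m}\,N(y_{n,m+1}).
\end{equation}
The other two become $y_{n+1,1}=\kappa_nN(y_{n,1})$ and $y_{1,m+1}=-\kappa_m'/N(y_{1,m})$,
where
$$
\kappa_n\doteq(\alpha_{n+1}/\alpha_n)^{(-1)^{n+1}},\qquad
\kappa'_m\doteq(\beta_m/\beta_{m+1})^{(-1)^{m+1}} .
$$

These boundary relations can be absorbed in eq.~(\ref{yeq}). We have $N(p)=1/p$, and
$\kappa_n=\kappa'_n=p^2$ for $n>k$. We put
\begin{equation}\label{ybc}
y_{n,0}=p,\qquad y_{0,n}=-p\qquad (n>k),
\end{equation}
then $y_{n,0}\doteq\kappa_nN(y_{n+1,0})$ and $y_{0,n}\doteq-\kappa'_n/N(y_{0,n+1})$ for
$n=k,\dots,1$, and finally $y_{0,0}\doteq\ep\beta_1N(y_{1,0})/(\alpha_1N(y_{0,1}))$. Now
eq.~(\ref{yeq}) holds for all $n,m\ge0$. Its solution is a rational function, with real
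coefficients, of
$$
\tau\doteq(\eta,\ y_{1,0}-p,\dots,y_{k,0}-p,\ y_{0,1}+p,\dots,y_{0,k}+p)\in\CC^{2k+1},
\qquad \eta\doteq y_{0,0}.
$$
We call $\tau$ {\it admissible} if $\eta\in\HH$ and its other coordinates are real. Data
(\ref{data}) with $(\alpha,\beta,\ep)$ close to $(\alpha^0,\beta^0,0)$ give a small admissible
$\tau$ with $\arg\eta=\arg\ep$. If the solution of eq.~(\ref{yeq}) satisfies $y_{n,m}\in\HH$
for all $n,m\ge1$, then eq.~(\ref{face}) constructs $f$ face by face, and all faces are convex
and positively oriented.

Eqs.~(\ref{yeq}--\ref{ybc}) have the discrete symmetry $y_{n,m}\mapsto-y_{m,n}$. It acts on the
parameters by a signed permutation $\tau\mapsto\tau^*$ with $\eta^*=-\eta$, so that
\begin{equation}\label{sym}
y_{m,n}(\tau)=-y_{n,m}(\tau^*).
\end{equation}
It will therefore be enough to estimate the solution in the wedge $n\ge m$.

\subsection{A Miura transformation}

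Define
$$
\Delta_{n,m}\doteq1+y_{n,m}+y_{n+1,m}-y_{n,m}\,y_{n+1,m},
$$
\begin{equation}\label{miura}
q_{n,m}\doteq\frac{2\,y_{n,m}}{\Delta_{n,m}},\qquad
\mu_{n,m}\doteq\frac{2\,y_{n,m}}{(1-y_{n,m-1})(1+y_{n,m})} .
\end{equation}
We have $1-q_{n,m}=(1-y_{n,m})(1+y_{n+1,m})/\Delta_{n,m}$, and eq.~(\ref{yeq}) gives
\begin{equation}\label{Delta}
(1+y_{n+1,m})\,\Delta_{n,m+1}=(1+y_{n,m+1})\,\Delta_{n,m}.
\end{equation}
From these relations and eq.~(\ref{yeq}) it follows that
\begin{equation}\label{mu}
\frac{q_{n,m+1}}{1-q_{n,m}}=\mu_{n,m+1},\qquad
\frac{q_{n,m}}{1-q_{n,m+1}}=\mu_{n+1,m+1}.
\end{equation}
Hence $q$ solves the discrete-time Lotka--Volterra equation (see \cite{HT}),
\begin{equation}\label{qeq}
q_{n+1,m+1}\,(1-q_{n,m+1})=q_{n,m}\,(1-q_{n+1,m}).
\end{equation}
The choice $p=\sqrt2-1$ makes $q_{n,0}=1/2$ for $n>k$.

\subsection{The flat solution}

\begin{lemma}\label{flat}
Every $y_{n,m}$ is regular at $\tau=0$. At this point $y_{n,n}=0$,
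$0<y_{n,m}=-y_{m,n}<1$ for $n>m$, and $q_{n,m}=(n-m)/(2n)$ for $n\ge\max(m,1)$. Moreover
$y_{n,n}/\eta$ is regular and positive at $\tau=0$.
\end{lemma}

\begin{proof}
We construct a solution with $\tau=0$ in the wedge, row by row. Row $0$ has the stated
properties. Suppose that row $m-1$ has them, and put $y_{m,m}=0$. Assume that
$y_{n,m}\in[0,1)$ and $\mu_{n,m}=(n-m)/(n+m-1)$, as is true for $n=m$. Eq.~(\ref{yeq}) defines
$y_{n+1,m}>0$, and eqs.~(\ref{mu}) give
$$
q_{n,m}=\frac{n-m}{2n},\qquad \mu_{n+1,m}=\frac{n+1-m}{n+m}\le1 .
$$
Since $0<y_{n+1,m-1}<1$, the last inequality implies $y_{n+1,m}<1$. This completes the
induction. Extend the solution by $y_{m,n}=-y_{n,m}$; for $n=m$ eq.~(\ref{yeq}) reads $0=0$.
All values lie in $(-1,1)$, where the recursion (\ref{yeq}) is regular. So they are the values
of our rational functions at $\tau=0$. The last claim follows from eq.~(\ref{yeq}) with $n=m$.
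\end{proof}

By Lemma \ref{flat} and eq.~(\ref{Delta}), outside countably many hypersurfaces all $y_{n,m}$
are different from $0,\pm1,\infty$ and all $\Delta_{n,m}$ are nonzero. We call such $\tau$
{\it generic}. They form a dense set, and for them $q_{n,m}\ne0,1,\infty$.

For $n\ge1$ we measure the deviation from the flat solution by $U_{n,m}$:
\begin{equation}\label{Udef}
q_{n,m}=\frac{n-m+U_{n,m}}{2n},\qquad Q_{n,m}\doteq1-2q_{n,m}=\frac{m-U_{n,m}}{n}.
\end{equation}
Then $U_{n,0}=0$ for $n>k$, and eq.~(\ref{qeq}) becomes
\begin{multline}\label{Ueq}
(n+m+1)(U_{n+1,m+1}-U_{n,m})+(n-m)(U_{n+1,m}-U_{n,m+1})\\
=U_{n+1,m+1}U_{n,m+1}-U_{n+1,m}U_{n,m}.
\end{multline}
From now on $C$ denotes positive constants which depend only on $k$.

\section{The discrete spectral problem associated with the Cauchy data}\label{S3}

In this section $\tau$ is small and generic.

\subsection{Direct problem}

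We use the following form of the lattice KdV Lax pair (compare \cite{NC}). The spectral
parameter is $\xi=\tanh\vt$, and $c\doteq\cosh\vt$, $s\doteq\sinh\vt$. We omit the index $n$
and mark the shift $n\mapsto n+1$ by a plus sign. For $m\ge0$,
\begin{gather}
q_{m+1}\,(\psi_m-\xi\,\psi_{m+1})=(1-q_m)\,(\psi_m-\xi\,\psi_{m-1}),\label{L1}\\
\psi^+_{m-1}=(1-q_m)\,\psi_{m-1}+\xi\,q_m\,\psi_m,\qquad
\psi^+_{m}=\xi\,(1-q_m)\,\psi_{m-1}+q_m\,\psi_m.\label{L2}
\end{gather}
Eq.~(\ref{L1}) says that the two expressions for $\psi_m^+$ contained in (\ref{L2}) agree.
Moreover
$$
\psi_m^+-\xi\psi^+_{m+1}=(1-\xi^2)(1-q_{m+1})\,\psi_m,\qquad
\psi_m^+-\xi\psi^+_{m-1}=(1-\xi^2)\,q_m\,\psi_m .
$$
So, by eq.~(\ref{qeq}), $\psi^+$ solves eq.~(\ref{L1}) on the next column.

On the column $n=0$ put $\psi_m=s^{m+1}\phi_m$. By (\ref{mu}), eq.~(\ref{L1}) becomes
$$
\phi_{m-1}=c\,(1-\mu_{0,m+1})\,\phi_m+\mu_{0,m+1}\,s^2\,\phi_{m+1}.
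$$
Since $\mu_{0,m+1}=-1$ for $m>k$, there is a solution with $\phi_m=(1+c)^{-m}$ for $m\ge k$.
We extend it to all columns by eq.~(\ref{L2}), which preserves the property
\begin{equation}\label{min}
\psi_{n,m}=O(\xi^{m+1}),\qquad \xi\to0 .
\end{equation}
If $\eta$ is the only nonzero coordinate of $\tau$, then
\begin{equation}\label{line}
\psi_{0,-1}=c+\frac{\sqrt2}{1-\eta},\qquad \psi_{0,0}=s,\qquad
\frac{q_{0,0}}{1-q_{0,0}}=\frac{\sqrt2\,\eta}{1-\eta}.
\end{equation}

The functions $F_\pm\doteq c^{k+1}e^{\mp(k+1)\vt}(\psi_{k+1,-1}\pm\psi_{k+1,0})$ are
holomorphic in $(\vt,\tau)$ for $\tau$ small and $\vt$ near the rectangle $|\re\vt|\le2$,
$|\im\vt|\le\pi/2$. At $\tau=0$ both equal $2^{-k}(c+\sqrt2)$, which does not vanish on the
rectangle, since $\re c\ge0$ there. So the {\it spectral data}
$$
\Theta\doteq\frac12\log\frac{F_+}{F_-},\qquad R\doteq\frac{\partial\Theta}{\partial\vt}
$$
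are holomorphic and $O(|\tau|)$ on the rectangle. The function $\Theta$ is odd in $\vt$ and
$R$ is even. As $q_{n,0}=1/2$ for $n>k$, eq.~(\ref{L2}) gives the evolution
\begin{equation}\label{evol}
\psi_{n,0}/\psi_{n,-1}=\tanh(n\vt+\Theta),\qquad n>k,
\end{equation}
and $\psi_{n,-1}\neq0$ at $\xi=0$.

Write $R=\sum_{i\ge0}R_i\zeta^i$ with $\zeta=s^2$. As a function of $\zeta$, $R$ is holomorphic
in the disc $|\zeta|\le2$ cut along $[-2,-1]$. At $\zeta=-\cosh^2t$ its two boundary values are
$R(\pm t+\ri\pi/2)$, so its jump is $O(|\tau|\,|1+\zeta|^{1/2})$. Cauchy's formula yields
$|R_i|\le C|\tau|(i+1)^{-3/2}$. Therefore
\begin{equation}\label{winf}
w_i^\infty\doteq\binom{-1/2}{i}R_i\qquad\mbox{satisfies}\qquad
|w_i^\infty|\le\frac{C\,|\tau|}{(i+1)^2}.
\end{equation}

\subsection{Rational structure of the rows}

The rows of the solution are difference analogues of the Adler--Moser rational potentials
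\cite{AM,VW}. We need only the following fact.

\begin{lemma}\label{rat}
For each $m\ge0$ and all large $n$, $U_{n,m}$ coincides with a rational function of $n$ which
vanishes at infinity.
\end{lemma}

\begin{proof}
Put $\rho_m\doteq\psi_m/\psi_{m-1}$ and $\xi=t/n$. Eq.~(\ref{L1}) reads
\begin{equation}\label{cf}
nQ_m+nQ_{m+1}+t\,(1-Q_{m+1})\,\rho_{m+1}=(1+Q_m)\,t/\rho_m .
\end{equation}
The tails of Lambert's continued fraction are given by $L_0=\tanh t$ and
$t/L_m=2m+1+tL_{m+1}$, with $L_m=t/(2m+1)+O(t^3)$. We claim that for large $n$ the number
$Q_m$ and the Taylor coefficients of $\rho_m$ in $t$ are rational in $n$, that $nQ_m\to m$,
and that $\rho_m\to L_m$ coefficientwise.

For $m=0$ this follows from eq.~(\ref{evol}). If it holds up to $m$, then $\psi_m$ has exact
order $m+1$ in $\xi$ for large $n$. So $\rho_{m+1}=O(t)$ by (\ref{min}). The constant term of
eq.~(\ref{cf}) now gives the claim for $Q_{m+1}$, and the remaining terms give it for
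$\rho_{m+1}$.
\end{proof}

We expand each column in the polynomials
$$
A_i(m)\doteq m\,(m^2-1^2)\cdots(m^2-i^2),\qquad i\ge0,
$$
which vanish for $m=0,\dots,i$ and are positive for $m>i$. They satisfy
\begin{equation}\label{Arec}
(m+1)A_i(m+1)-mA_i(m)=(i+1)\,[A_i(m+1)+A_i(m)].
\end{equation}
Repeated use of $(m^2-j^2)A_l=A_{l+1}+((l+1)^2-j^2)A_l$, with $j\le l$, shows that
\begin{equation}\label{prod}
A_i(m)A_j(m)=m\sum_{l=\max(i,j)}^{i+j}\Gamma_{ij}^l\,A_l(m),\qquad\Gamma_{ij}^l\ge0 .
\end{equation}
For $n>k$ there are unique coefficients $u_i(n)$ such that $U_{n,m}=\sum_iu_i(n)A_i(m)$ for
all $m\ge0$. By (\ref{Arec}--\ref{prod}), both sides of eq.~(\ref{Ueq}) are combinations of the
triangular system $A_l(m+1)+A_l(m)$. Comparing coefficients we find
\begin{equation}\label{ueq}
(n+l+1)\,u_l(n+1)-(n-l)\,u_l(n)=(l+1)\sum_{i,j}\Gamma^l_{ij}\,u_i(n)\,u_j(n+1).
\end{equation}

By Lemma \ref{rat}, each $u_l(n)$ is rational for large $n$ and is $O(1/n)$. In fact
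\begin{equation}\label{order}
u_l(n)=O(n^{-2l-1}).
\end{equation}
Suppose that this holds for the indices below $l$, while $u_l\sim a\,n^{-d}$ with $a\ne0$ and
$d\le2l$. The left side of eq.~(\ref{ueq}) is then asymptotic to $(2l+1-d)\,a\,n^{-d}$. The
right side is $O(n^{-d-1})+O(n^{-2l-2})$, which is a contradiction.

For $0\le i<n$ define $H_i(n,m)\doteq A_i(m)/A_i(n)$, and for $n>k$ put
$w_i(n)\doteq A_i(n)\,u_i(n)$. Then
\begin{equation}\label{UH}
U_{n,m}=\sum_{i<m}w_i(n)\,H_i(n,m),\qquad 1\le m\le n .
\end{equation}
In this range $H_i$ is nondecreasing in $m$, and $m/n=H_0\ge H_1\ge\dots\ge0$.

\subsection{A non-autonomous constraint}

The lattice KdV equations can be reduced by non-autonomous symmetries, whose coefficients are
linear in $n$ and $m$ \cite{NP,LP}. The function $Z^\gamma$ is defined by a constraint of this
kind. Our solutions satisfy an analogous constraint, eq.~(\ref{string}) below, which also
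contains the spectral data. It shows that the limits of the $w_i(n)$ depend linearly on $R$,
although eq.~(\ref{ueq}) is nonlinear.

\begin{proposition}\label{limit}
For each $i\ge0$ we have $\lim_{n\to\infty}w_i(n)=w_i^\infty$.
\end{proposition}

\begin{proof}
{\it The constraint.} Fix $m\ge1$ and let $n$ be large. Let $\chi$ be the solution of
eq.~(\ref{L1}) with $\chi_{-1}=\chi_0=1$. By Lemma \ref{rat}, $Q_j+Q_{j+1}\neq0$ for $j<m$.
Hence $\chi_j$ is a polynomial in $1/\xi$ of exact degree $j$ for $0\le j\le m$. A second
solution is $\tilde\chi_j(\xi)\doteq(-1)^{j+1}\chi_j(-\xi)$. The Wronskian
$W_j\doteq\chi_{j-1}\tilde\chi_j-\chi_j\tilde\chi_{j-1}$ satisfies $W_0=-2$ and
$W_{j+1}=-(1-q_j)W_j/q_{j+1}$, so it is nonzero and independent of $\xi$. Put
$$
G\doteq\frac{\chi_{m-1}\tilde\chi_m+\chi_m\tilde\chi_{m-1}}{W_m}
=\frac{\tilde r+r}{\tilde r-r},\qquad
r\doteq\frac{\chi_m}{\chi_{m-1}},\quad\tilde r\doteq\frac{\tilde\chi_m}{\tilde\chi_{m-1}} .
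$$
The function $G$ is a polynomial in $1/\xi$ of degree at most $2m-1$.

Let $\Theta_n\doteq n\vt+\Theta$. By eq.~(\ref{evol}), $\psi$ equals
$e^{\Theta_n}\chi+e^{-\Theta_n}\tilde\chi$ times an invertible power series in $\xi$. So
(\ref{min}) gives $e^{2\Theta_n}=-\tilde\chi_m/\chi_m+O(\xi^{2m+1})$. We take the logarithmic
derivative in $\xi$, denoted by a prime, and multiply by $G$:
$$
2\,\Theta_n'\,G=\frac{2\,(\chi_{m-1}\tilde\chi_m'-\tilde\chi_{m-1}\chi_m')}{W_m}
-\frac{\tilde\chi_m'}{\tilde\chi_m}-\frac{\chi_m'}{\chi_m}+O(\xi).
$$
The first term on the right is $\xi^{-2}$ times a polynomial in $1/\xi$, so it has no residue.
Each of the next two terms contributes $m$. Thus
\begin{equation}\label{string}
\Res_{\vt=0}\,(n+R)\,G\,d\vt=m .
\end{equation}

{\it Expansion of $G$.} Put $h=1/n$ and $x=m/n$. By (\ref{order}), the series
$\sum_iu_i(1/h)A_i(x/h)$ defines an element $\mathcal U(x,h)\in\CC[[x,h]]$, and
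$$
\mathcal U(x,0)=\sum_{i\ge0}\Big(\lim_{n\to\infty}w_i(n)\Big)\,x^{2i+1}.
$$
For each fixed $m$, the substitution $x=mh$ turns $Q\doteq x-h\,\mathcal U$ into the expansion
of $Q_{n,m}$ at $n=\infty$. We work in the ring $\CC((\xi))[[x,h]]$. The shift $n\mapsto n+1$
acts on it by the automorphism $S:(x,h)\mapsto(x,h)/(1+h)$, which is the identity modulo $h$.

Since $q_{n,0}=1/2$, eq.~(\ref{L2}) maps $\chi$ and $\tilde\chi$ to multiples of the
corresponding solutions on the next column. So $r$ and $\tilde r$ solve the Riccati equation
$$
Sr=\Phi(r),\qquad \Phi(r)\doteq\frac{\xi+\lambda r}{1+\xi\lambda r},\qquad
\lambda\doteq\frac{1-Q}{1+Q}.
$$
By eq.~(\ref{L1}) they tend to $1$ and $-1$ as $n\to\infty$. At $\lambda=1$, $r=\pm1$ we have
$\partial_r\Phi=(1\mp\xi)/(1\pm\xi)\neq1$. Solving degree by degree, we see that the Riccati
equation has exactly one solution with each constant term $\pm1$. This is true both in
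$\CC((\xi))[[x,h]]$ and, after the substitution $x=mh$, in $\CC((\xi))[[h]]$. Hence the
expansions of $r$, $\tilde r$ and $G$ for all $m$ come from single series in $(x,h)$, which we
denote by the same letters.

Let $r_*$ and $\tilde r_*$ be the fixed points of $\Phi$ with constant terms $1$ and $-1$.
They are the roots of $\xi\lambda r^2+(1-\lambda)r-\xi$. Let $\nu\doteq\partial_r\Phi(r_*)$.
We have $r\equiv r_*$ modulo $h$ and $\lambda\,\partial_\lambda\Phi=r\,\partial_r\Phi$.
Therefore, modulo $h^2$,
$$
r-r_*\equiv-\frac{Sr_*-r_*}{1-\nu}
\equiv-r_*\,\frac{\nu}{(1-\nu)^2}\,\frac{S\lambda-\lambda}{\lambda}.
$$
The multiplier of the M\"obius map $\Phi$ at $\tilde r_*$ is $1/\nu$, and $\nu/(1-\nu)^2$ is
invariant under $\nu\mapsto1/\nu$. Thus $\tilde r/r\equiv\tilde r_*/r_*$ and, modulo $h^2$,
$$
G\equiv\frac{\tilde r_*+r_*}{\tilde r_*-r_*}=\frac{c\,Q}{\sqrt{s^2+Q^2}}
=c\,\sum_{i\ge0}\binom{-1/2}{i}\Big(\frac Qs\Big)^{2i+1}.
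$$

{\it Conclusion.} A series in $\CC[[x,h]]$ which vanishes under $x=mh$ for all $m\ge1$ is zero.
So eq.~(\ref{string}) is the identity $\Res\,(1+hR)\,G\,d\vt=x$ in $\CC[[x,h]]$. Since
$c\,d\vt=ds$, modulo $h^2$ it reads
$$
Q+h\sum_{i\ge0}w_i^\infty\,x^{2i+1}\equiv x .
$$
Hence $\mathcal U(x,0)=\sum_iw_i^\infty x^{2i+1}$.
\end{proof}

\section{Uniform estimates}\label{S4}

We now integrate eq.~(\ref{ueq}) backwards from $n=\infty$ to the diagonal.

\begin{lemma}\label{lyap}
Let $\tau$ be small and generic, with $X\doteq\sum_i\sqrt{i+1}\,|w_i^\infty|<1/40$. Then
$$
\sum_{i<n}|w_i(n)-w_i^\infty|\le40\sqrt2\,X^2\qquad\mbox{for all } n>k .
$$
\end{lemma}

\begin{proof}
The equation for $u_l$ involves only indices $i,j\le l$. So we may fix $I$, restrict all
indices to $0,\dots,I$, and prove the bound for $n>\max(k,I)$. For $i<n$ put
$$
B_i(n)\doteq\frac{A_i(n+1)}{A_i(n)}=\frac{n+i+1}{n-i},\qquad
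\omega_i(n)\doteq\Big(\frac{i+1}{B_i(n)}\Big)^{1/2},\qquad d_i\doteq\frac{B_i(n)-1}{n}.
$$
Then $\omega_i\ge1/\sqrt2$ and $0<d_i<2$. Also
$$
\frac{B_i(n)}{B_i(n+1)}=1+\frac{2i+1}{(n-i)(n+i+2)}\ge1+\frac{d_i}3,
$$
so that
\begin{equation}\label{gain}
\omega_i(n+1)\ge(1+d_i/8)\,\omega_i(n).
\end{equation}

Fix $n$, and evaluate $A_i$, $B_i$, $\omega_i$ at $n$. Write $w=w(n)$, $w^+=w(n+1)$, and
$\pi_{ij}^l\doteq n\,\Gamma_{ij}^lA_l/(A_iA_j)\ge0$. Eq.~(\ref{prod}) at $m=n$ and at $m=n+1$
gives
$$
\sum_{l<n}\pi^l_{ij}=1,\qquad \sum_{l<n}\pi^l_{ij}\,B_l\le B_iB_j .
$$
Eq.~(\ref{ueq}) becomes
$$
w_l^+-w_l=\frac{l+1}{n\,(n-l)}\sum_{i,j}\pi_{ij}^l\,\frac{w_i\,w_j^+}{B_j},
\qquad\mbox{where}\quad\frac{l+1}{n-l}\le B_l-1 .
$$
Now $\omega_l(B_l-1)=\sqrt{l+1}\,(B_l^{1/2}-B_l^{-1/2})$, and $l+1\le(i+1)(j+1)$ whenever
$\pi^l_{ij}\neq0$. The function $B^{1/2}-B^{-1/2}$ is increasing and concave. By Jensen's
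inequality,
$$
\frac1{nB_j}\sum_{l<n}\pi^l_{ij}\,\omega_l\,(B_l-1)
\le\omega_i\,\omega_j\,\frac{B_iB_j-1}{nB_j}\le\omega_i\,\omega_j\,(d_i+d_j).
$$
Introduce the norms $\|w\|\doteq\sum\omega_i|w_i|$ and
$[w]\doteq\sum\omega_id_i|w_i|\le2\|w\|$. For $Y_n\doteq\|w^+-w\|$ we obtain
\begin{equation}\label{step}
Y_n\le[w]\,\|w^+\|+\|w\|\,[w^+]\le2\,\|w^+\|\,[w^+]+4\,\|w^+\|\,Y_n .
\end{equation}

Let $X_n\doteq\sum\omega_i(n)|w_i(n)|$. By (\ref{gain}), $X_{n+1}\ge\|w^+\|+[w^+]/8$. If
$X_{n+1}\le1/40$, then (\ref{step}) gives $Y_n\le\frac52X_{n+1}[w^+]\le[w^+]/16$. As
$X_n\le\|w^+\|+Y_n$, it follows that
$$
X_{n+1}-X_n\ge[w^+]/16,\qquad Y_n\le40\,X_{n+1}\,(X_{n+1}-X_n).
$$
By Proposition \ref{limit}, $\lim X_n\le X<1/40$. By descending induction these inequalities
hold, with $X_n\le X$, for all $n>\max(k,I)$. Hence $\sum_nY_n\le40X^2$, and the lemma follows
from $\omega_i\ge1/\sqrt2$.
\end{proof}

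\begin{proposition}\label{est}
There is a polydisc centred at $\tau=0$ in which all $w_i(n)$, and all $U_{n,m}$ and $y_{n,m}$
with $n\ge m\ge1$, are holomorphic and satisfy
\begin{equation}\label{bounds}
\sum_{i<n}|w_i(n)|\le C|\tau|\quad(n>k),\qquad |U_{n,m}|\le C|\tau|\,\frac mn,\qquad
|y_{n,m}|\le\frac12 .
\end{equation}
Moreover, for $n\ge m\ge1$,
\begin{equation}\label{lower}
\partial_\eta U_{n,m}\big|_{\tau=0}\ge\frac{m}{C\,n}.
\end{equation}
\end{proposition}

\begin{proof}
A rational function which is bounded on a dense subset of a polydisc is holomorphic there. So
it suffices to prove (\ref{bounds}) for generic $\tau$. By (\ref{winf}), $X\le C|\tau|$. For
$n>k$ the first two bounds follow from Lemma \ref{lyap} and eq.~(\ref{UH}). The finitely many
$U_{n,m}$ with $m\le n\le k$ are covered by Lemma \ref{flat}.

By eq.~(\ref{miura}),
\begin{equation}\label{back}
y_{n,m}=\frac{\lambda_{n,m}(1+y_{n+1,m})}{2+\lambda_{n,m}(1+y_{n+1,m})},\qquad
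\lambda_{n,m}\doteq\frac{q_{n,m}}{1-q_{n,m}}=\frac{n-m+U_{n,m}}{n+m-U_{n,m}} .
\end{equation}
For $\lambda\in[0,1]$ the map $y\mapsto\lambda(1+y)/(2+\lambda(1+y))$ sends the disc
$|y|\le1/2$ into the disc $|y|\le3/7$, because $\re\,(1+y)^{-1}\ge2/3$. The numbers
$\lambda_{n,m}$ lie within $C|\tau|$ of $[0,1]$. So for small $\tau$ the backward recursion
(\ref{back}) preserves the disc $|y|\le1/2$. For fixed $m$, Lemma \ref{rat} and
eq.~(\ref{mu}) give $\mu_{n,m}\to1$ as $n\to\infty$. By induction on $m$, eq.~(\ref{miura})
then gives $y_{n,m}\to p<1/2$. This proves the third bound.

The derivative in (\ref{lower}) is taken along the line where only $\eta$ varies, so we may
assume $k=0$. Denote $\partial_\eta|_{\tau=0}$ by a dot. By Lemma \ref{lyap},
$\dot w_i(n)=\dot w_i^\infty$. Therefore
$$
\sigma_n\doteq\sum_{i<n}\dot w_i^\infty=\dot U_{n,n},
$$
which is positive for each $n\ge1$ by Lemma \ref{flat}. From eqs.~(\ref{L2}) and (\ref{line})
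we get $\dot\Theta=\sqrt2\,s/(c+\sqrt2)$. Since
$\binom{-1/2}{i}=\frac2\pi\int_0^{\pi/2}(-\sin^2t)^i\,dt$, we have
$$
\lim_{n\to\infty}\sigma_n=\frac2\pi\int_0^{\pi/2}\dot R(\ri t)\,dt
=\frac{2}{\pi\ri}\,\dot\Theta(\ri\pi/2)=\frac2\pi .
$$
Thus $\sigma\doteq\inf_n\sigma_n>0$. Summation by parts in eq.~(\ref{UH}) gives
$$
\dot U_{n,m}=\sigma_mH_{m-1}+\sum_{i=1}^{m-1}\sigma_i\,(H_{i-1}-H_i)\ge\sigma H_0
=\sigma\,\frac mn .\qedhere
$$
\end{proof}

\section{Embedded solutions of the cross-ratio equation}\label{S5}

\begin{theorem}\label{main}
For every $k\ge0$ there is $\delta_k>0$ with the following property. Let $\ep\in\HH$ with
$|\ep|<\delta_k$. Let $\alpha,\beta$ be positive sequences which differ from (\ref{per}) only
in the first $k$ terms, and there by less than $\delta_k$. Then the solution of
eq.~(\ref{cr}) with the data (\ref{data}) exists on all of $\ZZ_+^2$ and is embedded. Its faces
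are strictly convex and form a locally finite tiling of the sector $0\le\arg z\le\arg\ep$.

In particular, for each $\gamma\in(0,2)$ and each $k$ there is a family, with $2k+1$ real
parameters, of embedded discrete conformal maps which satisfy (\ref{rays}) and cover the sector
of angle $\pi\gamma/2$. No two of them are proportional, and none is proportional to
$Z^\gamma$.
\end{theorem}

The proof occupies the rest of this section. Let $\tau$ be small and admissible. We shall use
the following consequence of Cauchy's estimate for $\partial_\eta F$. If $F$ is holomorphic on
a fixed polydisc centred at $0$, bounded there by $C$, and real for real arguments, then
\begin{equation}\label{real}
|\im F(\tau)|=|\im\,(F(\tau)-F(\re\tau))|\le C\,\im\eta .
\end{equation}
The same bound holds at $\tau^*$.

\subsection{Orientation of the faces}

Let $n\ge m\ge1$. By (\ref{bounds}) and Cauchy's estimates, near $\tau=0$ we have
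\begin{equation}\label{der}
\partial_\eta U_{n,m}=\dot U_{n,m}+O(|\tau|\,m/n),
\end{equation}
uniformly in $n$ and $m$. Integrating from $\re\tau$ to $\tau$ and using (\ref{lower}) we get
$\im U_{n,m}\ge m\im\eta/(Cn)$. Hence
\begin{equation}\label{imla}
\im\lambda_{n,m}=\frac{2n\,\im U_{n,m}}{|n+m-U_{n,m}|^2}\ge\frac{m\,\im\eta}{C\,n^2}.
\end{equation}
The imaginary part of eq.~(\ref{back}) is
\begin{equation}\label{imy}
\im y_{n,m}=2\,\frac{\im\lambda_{n,m}\,\re(1+y_{n+1,m})+\re\lambda_{n,m}\,\im y_{n+1,m}}
{|2+\lambda_{n,m}(1+y_{n+1,m})|^2}.
\end{equation}
For $n>m$ we have $0<\re\lambda_{n,m}\le1+C|\tau|$, and the denominator is at least
$4-C|\tau|$. So eq.~(\ref{imy}) has the form $\im y_{n,m}=a_n+b_n\im y_{n+1,m}$ with $a_n>0$
and $0<b_n\le3/4$. Iterating this relation and using $|y|\le1/2$, we find $\im y_{n,m}>0$.

For $n=m$ we have $|\lambda_{n,n}|\le C|\tau|/n$, and $|\im y_{n+1,n}|\le C\im\eta$ by
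(\ref{real}). By (\ref{imla}), the numerator in eq.~(\ref{imy}) is at least
$(C^{-1}-C|\tau|)\im\eta/n$, which is positive for small $\tau$.

Finally, $\overline{\tau^*}$ is admissible, and eq.~(\ref{sym}) gives
$y_{m,n}(\tau)=-\overline{y_{n,m}(\overline{\tau^*})}$. Thus $y_{n,m}\in\HH$ for all
$n,m\ge1$. By Section \ref{S2}, $f$ exists and all its faces are strictly convex and positively
oriented.

\subsection{Directions of the edges}

For $n>m\ge0$ put $E_{n,m}\doteq e_{n,m}/e_{n,0}$. Eq.~(\ref{face}) gives
$$
\frac{e_{n,j}}{e_{n,j-1}}=\Big(\frac{y_{n,j}}{N(y_{n,j})}\Big)^{(-1)^{n+j}},\qquad
\frac{y_{n,j}}{N(y_{n,j})}=\frac{\mu_{n,j}}2\,(1-y_{n,j-1})(1-y_{n,j}).
$$
The factors $1-y$ telescope:
\begin{equation}\label{E}
E_{n,m}=(1-y_{n,0})^{(-1)^{n+1}}(1-y_{n,m})^{(-1)^{n+m}}
\prod_{j=1}^m\Big(\frac{\mu_{n,j}}{2}\Big)^{(-1)^{n+j}} .
\end{equation}
This formula defines $E_{n,m}$ for all small complex $\tau$. By eqs.~(\ref{mu}) and
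(\ref{Udef}),
$$
\mu_{n,j}=\frac{n-j}{n+j-1}\,\Big(1+\frac{U_{n,j}}{n-j}\Big)
\Big(1-\frac{U_{n,j-1}}{n+j-1}\Big)^{-1}.
$$
Since $\sum_{j<n}(n-j)^{-2}$ and $\sum_{j<n}(n+j-1)^{-1}$ are bounded, we obtain
$$
\log\frac{E_{n,m}(\tau)}{E_{n,m}(0)}=\sum_{j=1}^m(-1)^{n+j}\,\frac{U_{n,j}}{n-j}+O(1).
$$
The numbers $H_i(n,j)/(n-j)$ lie in $[0,1]$ and are nondecreasing in $j$, so their alternating
sums are bounded by $1$. By eqs.~(\ref{UH}) and (\ref{bounds}) the last sum is bounded for
$n>k$, and it is trivially bounded for $n\le k$. Thus the logarithm is holomorphic and bounded
on a fixed polydisc, uniformly in $n$ and $m$. As $E_{n,m}(0)>0$, (\ref{real}) yields
\begin{equation}\label{dir1}
|\arg e_{n,m}|\le C\im\eta\qquad(n>m\ge0).
\end{equation}

We also need two lower bounds. By the uniform bound on the logarithm, it is enough to check
them in eq.~(\ref{E}) at $\tau=0$. First, $\mu_{n,j}\to1$ for fixed $j$, so
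$\inf_{n>m}|e_{n,m}|>0$ for each $m$. Second, at $\tau=0$ the numbers $\mu_{n,j}\le1$ decrease
with $j$, and for $m=n-1$ the last factor of the product has exponent $-1$. Pairing the factors
from the last one, we see that the product is at least $1$. Hence $|e_{n,n-1}|\ge1/C$.

By eqs.~(\ref{face}) and (\ref{sym}), $v_{n,m}/v_{0,m}=1/E_{m,n}(\tau^*)$ for $m>n$. So
\begin{equation}\label{dir2}
|\arg(v_{n,m}/\eta)|\le C\im\eta\qquad(m>n\ge0),
\end{equation}
and, in the same way as above, $\inf_{m>n}|v_{n,m}|>0$ for each $n$.

Finally consider the steps along the diagonal:
$$
D_n\doteq f_{n,n}-f_{n-1,n-1}=\frac{2\,y_{n,n}}{1+y_{n,n}}\,e_{n,n-1}
=\frac{U_{n,n}\,(1-y_{n,n-1})}{2n-1-U_{n,n-1}}\,e_{n,n-1}.
$$
By Lemma \ref{flat}, $U_{n,n}$ vanishes for $\eta=0$. So (\ref{der}) gives
$U_{n,n}/\eta=\sigma_n+O(|\tau|)$. Hence $\log\,(nD_n/(\eta\,e_{n,n-1}))$ is holomorphic and
uniformly bounded on a fixed polydisc, and it is real for real $\tau$. Therefore
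\begin{equation}\label{dir3}
|\arg(D_n/\eta)|\le C\im\eta,\qquad |D_n|\ge\frac{|\eta|}{C\,n}.
\end{equation}

\subsection{Global injectivity}

Let $\varphi\doteq\arg\eta=\arg\ep\in(0,\pi)$ and $\ell(z)\doteq\re\,(z\,e^{-\ri\varphi/2})$.
If $\arg z$ is within $C\im\eta=C|\eta|\sin\varphi$ of $0$ or of $\varphi$, then
$$
\ell(z)\ge|z|\,(1-2C|\eta|)\cos(\varphi/2)\ge\tfrac12\,|z|\cos(\varphi/2).
$$
This applies to all the vectors in (\ref{dir1}--\ref{dir3}). For $n\ge m$ we have
$$
\ell(f_{n,m})=\sum_{j=1}^m\ell(D_j)+\sum_{j=m+1}^n\ell(e_{j,m}).
$$
All terms are positive. The first sum diverges as $m\to\infty$, and the second diverges as
$n\to\infty$ for each fixed $m$. The region $m>n$ is treated in the same way with the edges
$v_{n,j}$. Thus $\ell(f_{n,m})\to+\infty$ as $n+m\to\infty$.

Extend $f$ bilinearly to each unit square of the closed quadrant. Each square is mapped
homeomorphically onto its face, preserving orientation. By the previous paragraph the extension
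is proper. It maps the boundary of the quadrant homeomorphically onto the boundary of the
sector $\Sigma\doteq\{0\le\arg z\le\varphi\}$.

All angles of the faces lie in $(0,\pi)$. At an interior vertex four of them add up to a
multiple of $2\pi$, hence to $2\pi$. At a boundary vertex other than the origin two of them add
up to $\pi$ modulo $2\pi$, hence to $\pi$. At the origin the angle is $\varphi$. So the
extension is a local homeomorphism in the interior, and near each boundary point it is a
homeomorphism onto a relative neighbourhood in $\Sigma$.

The closures of the complements of the quadrant and of $\Sigma$ are topological half planes.
Extend the boundary map to a homeomorphism between them. We obtain a proper local homeomorphism
of the plane into itself. This is a covering map, hence a homeomorphism. It maps the quadrant
onto $\Sigma$, which proves the first part of Theorem \ref{main}.

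For the second part take $\arg\ep=\pi\gamma/2$, with parameters
$|\ep|,\alpha_1,\dots,\alpha_k,\beta_1,\dots,\beta_k$. The terms $\alpha_n$ with $n>k$ are
fixed, so different parameters give non-proportional maps. The function $Z^\gamma$ has
$e_{2n,0}=e_{2n+1,0}$ for all $n\ge1$ \cite[Lemma 1]{AB}, which none of our maps has. This
completes the proof. \hfill$\square$

\section{Concluding remarks}\label{S6}

We have shown that embeddedness and the boundary rays do not characterize $Z^\gamma$ among the
solutions of the cross-ratio equation, for any $\gamma\in(0,2)$. This remains true if the faces
are required to be convex and to tile the sector in a locally finite way. The circle pattern
hypothesis in the rigidity theorem of \cite{Bu} is therefore essential.

The new maps are geometrically very different from $Z^\gamma$. On the diagonal their shapes
satisfy $z_{n,n}=O(1/n)$, and along each fixed row the faces become flat. Their first face is
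also thin, since $|f_{0,1}|/|f_{1,0}|$ is small. Our method is perturbative in this ratio. It
does not determine the largest admissible $|\ep|$, and it does not decide whether uniqueness
holds under the additional condition $|f_{0,1}|=|f_{1,0}|$.

\begin{thebibliography}{99}

\bibitem{AM} M. Adler and J. Moser, On a class of polynomials connected with the
Korteweg--de Vries equation, {\it Comm. Math. Phys.} {\bf 61} (1978) 1--30.

\bibitem{Ag1} S.I. Agafonov, Discrete $Z^\gamma$: embedded circle patterns with the square grid
combinatorics and discrete Painlev\'e equations, {\it Theoret. Math. Phys.} {\bf 134} (2003)
3--13.

\bibitem{Ag2} S.I. Agafonov, Asymptotic behavior of discrete holomorphic maps $z^c$, $\log(z)$
and discrete Painlev\'e transcendents, arXiv:math/0501381.

\bibitem{AB} S.I. Agafonov and A.I. Bobenko, Discrete $Z^\gamma$ and Painlev\'e equations,
{\it Int. Math. Res. Not.} {\bf 2000}, no.~4, 165--193.

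\bibitem{B} A.I. Bobenko, Discrete conformal maps and surfaces, in {\it Symmetries and
Integrability of Difference Equations}, London Math. Soc. Lecture Note Ser. {\bf 255},
Cambridge University Press, 1999, 97--108.

\bibitem{BI} A.I. Bobenko and A. Its, The asymptotic behaviour of the discrete holomorphic map
$Z^a$ via the Riemann--Hilbert method, {\it Duke Math. J.} {\bf 165} (2016) 2607--2682.

\bibitem{BP} A.I. Bobenko and U. Pinkall, Discrete isothermic surfaces, {\it J. Reine Angew.
Math.} {\bf 475} (1996) 187--208.

\bibitem{Bu} U. B\"ucking, Rigidity of quasicrystallic and $Z^\gamma$-circle patterns,
{\it Discrete Comput. Geom.} {\bf 46} (2011) 223--251; arXiv:1001.3528.

\bibitem{FV} L.D. Faddeev and A.Yu. Volkov, Hirota equation as an example of an integrable
symplectic map, {\it Lett. Math. Phys.} {\bf 32} (1994) 125--135.

\bibitem{HT} R. Hirota and S. Tsujimoto, Conserved quantities of a class of nonlinear
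difference-difference equations, {\it J. Phys. Soc. Japan} {\bf 64} (1995) 3125--3127.

\bibitem{LP} D. Levi and M. Petrera, Continuous symmetries of the lattice potential KdV
equation, {\it J. Phys. A} {\bf 40} (2007) 4141--4159.

\bibitem{NC} F.W. Nijhoff and H.W. Capel, The discrete Korteweg--de Vries equation,
{\it Acta Appl. Math.} {\bf 39} (1995) 133--158.

\bibitem{NP} F.W. Nijhoff and V.G. Papageorgiou, Similarity reductions of integrable lattices
and discrete analogues of the Painlev\'e II equation, {\it Phys. Lett. A} {\bf 153} (1991)
337--344.

\bibitem{S} O. Schramm, Circle patterns with the combinatorics of the square grid,
{\it Duke Math. J.} {\bf 86} (1997) 347--389.

\bibitem{VW} A.P. Veselov and R. Willox, Burchnall--Chaundy polynomials and the Laurent
phenomenon, arXiv:1407.7394.

\end{thebibliography}

\end{document}
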